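\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

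\title[Factorial growth of congruence modules]{Factorial growth of congruence modules for algebraic modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a reductive group over $\bQ$ which is compact at infinity and satisfies weak approximation. Divide its automorphic representations of a fixed level into two Galois-stable sets. We prove that either the division is made by a local condition at the ramified primes, or the exponent of the congruence module between the two sets, in weights of degree at most $n$, exceeds $(n!)^{1/2-\epsilon}$ for infinitely many $n$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a connected reductive group over $\bQ$ such that $G(\bR)$ is compact, and let $Y$ be a Galois-stable set of automorphic representations of $G(\bA)$. One expects there to be many congruences between the members of $Y$ and the representations outside $Y$, unless there is a local reason for there to be none. The question arises when one tries to carry a property, such as the existence of a functorial lift, from one automorphic representation to all the others. There $Y$ is the set of representations with the property, and little is known about it in advance beyond its stability under Galois conjugation.

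The model result is Mazur's theorem that the Hecke algebra of weight $2$ and prime level has connected spectrum \cite[Proposition II.10.6]{Maz77}. Dieulefait and Pacetti \cite{DP} extended it and proposed the use of such statements to prove cases of functoriality. These results rely on the geometry of Jacobians. They say that a certain congruence module is non-zero, but they do not say how large it is. In higher rank, congruences have been constructed by changing the local behaviour at a chosen prime (see e.g.\ \cite{Sor, FS}), but these constructions give no control over whether the new representation belongs to a given set $Y$.

We prove a lower bound for the congruence module which holds for arbitrary $Y$ and in arbitrary rank. Throughout the paper we assume that $G$ satisfies weak approximation, in the sense that $G(\bQ)$ is dense in $\prod_{p \in \Sigma} G(\bQ_p)$ for every finite set $\Sigma$ of primes. This holds if $G$ is simply connected or adjoint \cite[Theorem 7.8]{PR}. It also holds for unitary and special orthogonal groups, which are rational varieties, and for their restrictions of scalars.

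Fix an embedding $G \subset \GL_m$ and an open compact subgroup $K = \prod_p K_p$ of $G(\bA^\infty)$. Let $S$ be a finite set of primes outside which $K_p$ is hyperspecial. Let $\Pi$ be the set of isomorphism classes of automorphic representations $\pi$ of $G(\bA)$, of any weight, such that $\pi^K \neq 0$. An automorphic form of level $K$ is a family $\phi = (\phi_x)$ of polynomial functions on $G$, indexed by the cosets $x \in G(\bA^\infty)/K$, such that
\[ \phi_{\gamma x}(\gamma g) = \phi_x(g) \qquad (\gamma \in G(\bQ)). \]
Let $M_n$ be the lattice of forms such that each $\phi_x$ has rational coefficients, has degree at most $n$ in the matrix entries, and takes values in $\widehat{\bZ}$ on the coset $x$. This is the integral structure given by completed cohomology \cite{Eme06}. Like Katz's ring of divided congruences \cite{Kat75}, it records congruences between forms of different weights.

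A Galois-stable subset $Y \subset \Pi$ and its complement cut out saturated sublattices $M_{n,Y}$ and $M_{n, \Pi - Y}$ of $M_n$. We write $D_n(Y)$ for the exponent of the congruence module
\[ M_n / (M_{n,Y} \oplus M_{n,\Pi - Y}). \]
We say that $Y$ is \emph{local} if there is a central idempotent $z$ in the complex Hecke algebra of $\prod_{p \in S} G(\bQ_p)$ of level $\prod_{p \in S} K_p$ such that $Y$ consists of those $\pi$ for which $z$ acts as the identity on $\pi^K$.

\begin{introthm}\label{thm_main}
Let $Y \subset \Pi$ be a Galois-stable subset which is not local. Then
\[ \limsup_{n \to \infty} \frac{\log D_n(Y)}{n \log n} \geq \frac{1}{2}. \]
\end{introthm}

If $S$ is empty, as it may be for the compact forms of $G_2$, $F_4$ and $E_8$ which are split at every prime, then the theorem applies to every non-empty proper Galois-stable subset of $\Pi$. For another example, let $G$ be the projective unit group of the definite quaternion algebra of prime discriminant $N$, and let $K$ come from a maximal order. Then $\Pi$ consists of the trivial representation and the transfers of the newforms of level $\Gamma_0(N)$, and the only local subsets are those defined by the Atkin--Lehner sign. The order of growth $n \log n$ cannot be improved for the class of groups considered here (Remark \ref{rem_sharp}).

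Let $p$ be a prime. We say that $\pi, \pi' \in \Pi$ are congruent modulo $p$ if, for some isomorphism $\bC \cong \overline{\bQ}_p$, their Hecke eigenvalues at the primes outside $S \cup \{p\}$ have the same image in $\overline{\bF}_p$.

\begin{introcor}\label{cor_main}
Let $Y \subset \Pi$ be Galois-stable, and let $T$ be a finite set of primes. Suppose that:
\begin{enumerate}
\item If $p \notin T$, then no member of $Y$ is congruent modulo $p$ to a member of $\Pi - Y$.
\item If $p \in T$, then $v_p(D_n(Y)) = o(n \log n)$.
\end{enumerate}
Then $Y$ is local.
\end{introcor}

Thus a property may fail to pass across congruences at finitely many primes, to a depth which grows linearly with the weight, and still be forced to be local. One would like to discard those primes altogether, that is, to delete hypothesis (2). Our results fall short of this: we do not show that infinitely many primes divide the integers $D_n(Y)$. We also stress that $D_n(Y)$ measures congruences between linear combinations of eigenforms. For the relation between congruence modules and congruences between individual eigenforms, see \cite{BKK}.

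Theorem \ref{thm_main} is a consequence of a characterization of Hecke operators by the growth of their denominators, Theorem \ref{thm_hecke}. The projector onto the forms belonging to $Y$ commutes with $G(\bR)$, so it is given by convolution with a matrix of distributions. The moments of these distributions are rational numbers. They grow at most exponentially because the projector is orthogonal. If $D_n(Y)$ is small, then they also satisfy strong congruences modulo powers of many primes. In \S \ref{sec_moments} we show that these two properties force a distribution to be supported on finitely many rational points. In \S \ref{sec_hecke} we use weak approximation to identify the resulting correspondence with a Hecke operator. Appendix \ref{sec_level} treats the easier situation in which the weight is fixed and the level varies.

The method of \S \ref{sec_moments} descends from the theory of pseudo-polynomials, begun by Hall \cite{Hal71} and Ruzsa \cite{Ruz71}. In particular, the device of finding a recurrence by the geometry of numbers and then extrapolating it by means of congruences is that of Perelli and Zannier \cite{PZ84}. The argument in the appendix is a variant of the familiar proof, by positivity, that an integral group ring has no non-trivial self-adjoint idempotent.

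\textbf{Notation.}
We write $\bA^\infty$ for the finite ad\`eles of $\bQ$. The group $G(\bR)$ is compact and connected, so $G \subset \SL_m$ and the ring $\bQ[G]$ is generated by the matrix entries. We write $P_n \subset \bQ[G]$ for the image of the polynomials of degree at most $n$ in these entries. This subspace is stable under left and right translation. The variety $G$ is unirational over $\bQ$, and $G(\bQ)$ is Zariski dense in it \cite[18.2, 18.3]{Bor91}. We write $R_g$ for right translation by $g$.

We set $\cB = G(\bA^\infty)/K$ and $X = G(\bQ) \backslash (G(\bR) \times \cB)$. The group $G(\bQ)$ has finitely many orbits on $\cB$ \cite[Theorem 5.1]{PR}. We fix representatives $x_1, \dots, x_s$ and write $\Gamma_j$ for the stabilizer of $x_j$, which is finite. Thus $X = \bigsqcup_j \Gamma_j \backslash G(\bR)$.

We write $\cA$ for the $\bQ$-vector space of families $\phi = (\phi_x)_{x \in \cB}$ as above with $\phi_x \in \bQ[G]$, and $\cA_n$ for the subspace where $\phi_x \in P_n$ (cf.\ \cite{Gro99}). The formula $\phi(g,x) = \phi_x(g)$ identifies $\cA_\bC = \cA \otimes \bC$ with the space of $G(\bR)$-finite vectors in $L^2(X)$. By the Peter--Weyl theorem, $P_n \otimes \bC$ is a sum of isotypic components of $\bC[G]$. It follows that every $G(\bR)$-endomorphism of $\cA_\bC$ preserves $\cA_n \otimes \bC$.

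We write $\cH$ for the convolution algebra of compactly supported $K$-biinvariant functions $G(\bA^\infty) \to \bQ$. It is the restricted tensor product of the local algebras $\cH_p$, and we set $\cH_S = \otimes_{p \in S} \cH_p$. It acts on $\cA$ by the formula $(h\phi)_x = \sum_{y \in \cB} h(x^{-1}y) \phi_y$. The set $\Pi$ indexes the isotypic components of $\cA_\bC$ for the commuting actions of $G(\bR)$ and $\cH$. The group $\Aut(\bC)$ permutes these components, and `Galois-stable' refers to the resulting action on $\Pi$. We write $e_Y$ for the orthogonal projector onto the sum of the components indexed by $Y$. If $Y$ is Galois-stable, then $e_Y$ preserves $\cA$.

\section{A finiteness theorem for moments with small denominators}\label{sec_moments}

Let $r \geq 1$ and write $\bQ[t] = \bQ[t_1, \dots, t_r]$. We call $u \in \bQ[t]$ integer-valued if $u(\bZ^r) \subset \bZ$. By continuity, such a polynomial also satisfies $u(\widehat{\bZ}^r) \subset \widehat{\bZ}$. For a multi-index $\beta$ we use the usual notation $|\beta|$, $\beta!$, $t^\beta$ and $\binom{t}{\beta} = \prod_i \binom{t_i}{\beta_i}$. This section is devoted to the following result.

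\begin{theorem}\label{thm_moments}
Let $\mu : \bQ[t] \to \bQ$ be a linear map. Suppose given a real number $C \geq 1$ and positive integers $d_n$ $(n \geq 0)$ with the following properties:
\begin{enumerate}
\item For every $\beta$, we have $|\mu(t^\beta)| \leq C^{|\beta|+1}$.
\item If $u$ is integer-valued and has degree at most $n$, then $d_n \mu(u) \in \bZ$.
\item $\limsup_n \log d_n / (n \log n) < 1/2$.
\end{enumerate}
Then the ideal $J = \{ u \in \bQ[t] \mid \mu(u \bQ[t]) = 0 \}$ has finite codimension, and all of its complex zeros lie in $\bQ^r$.
\end{theorem}

We prove the two assertions in turn. By (3), we can fix $0 < \kappa < 1/2$ such that
\begin{equation}\label{eqn_kappa}
\log d_n \leq \kappa n \log n + O(1) \qquad (n \geq 1).
\end{equation}

\begin{lemma}\label{lem_recurrence}
There is a non-zero polynomial $U$ in one variable such that $U(t_i) \in J$ for each $i = 1, \dots, r$.
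\end{lemma}

\begin{proof}
In this proof the implied constants depend only on $r$, $C$ and the constant in (\ref{eqn_kappa}). Let $N$ be a large integer. The integer-valued polynomials in one variable $\tau$ of degree at most $N$ form a lattice with basis $\binom{\tau}{j}$, $0 \leq j \leq N$. Its covolume with respect to the basis of monomials is $\prod_{j \leq N} (j!)^{-1}$, and
\[ \sum_{j \leq N} \log j! = \tfrac{1}{2} N^2 \log N + O(N^2). \]
By Minkowski's theorem, this lattice contains a non-zero element $U$ such that the sum $\|U\|$ of the absolute values of its coefficients satisfies
\[ \log \|U\| \leq - \tfrac{1}{2} N \log N + O(N). \]

Fix $i$. We show by induction on $b = |\beta|$ that $\mu(U(t_i) t^\beta) = 0$, provided that $N$ is large enough. Suppose that this holds in all degrees less than $b$; there is nothing to assume if $b = 0$. The polynomial $\binom{t}{\beta} - t^\beta / \beta!$ has degree less than $b$. Therefore the number
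\[ I = \frac{d_{N+b}}{\beta!} \, \mu\big(U(t_i) t^\beta\big) = d_{N+b} \, \mu\Big( U(t_i) \binom{t}{\beta} \Big) \]
is an integer, by (2). On the other hand, (1) and the inequality $\beta! \geq b!/r^b$ give
\[ |I| \leq d_{N+b} \, \|U\| \, C^{N+b+1} \, r^b / b!. \]
By convexity, and with the convention $0 \log 0 = 0$,
\[ (N+b) \log (N+b) \leq N \log N + b \log b + (N+b) \log 2. \]
Combining these estimates with (\ref{eqn_kappa}), we find that
\[ \log |I| \leq \Big( - (\tfrac{1}{2} - \kappa) N \log N + O(N) \Big) + \Big( - (1 - \kappa) b \log b + O(b) \Big). \]
The second term is bounded above independently of $b$ and $N$, and the first tends to $-\infty$ with $N$. We can therefore choose $N$, independently of $i$ and $\beta$, so that $|I| < 1$. Then $I = 0$, which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_moments}]
Lemma \ref{lem_recurrence} shows that $B = \bQ[t]/J$ is finite-dimensional. By the definition of $J$, the pairing $(u,v) \mapsto \mu(uv)$ on $B$ is non-degenerate. Every linear map $B \to \bQ$ therefore has the form $u \mapsto \mu(wu)$ for some $w \in \bQ[t]$.

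Let $\xi$ be a complex zero of $J$, and let $L = \bQ(\xi)$, a number field. We apply the last remark to the coordinates of the evaluation map $B \to L$ with respect to an integral basis of $L$. Using (2), we obtain positive integers $a, n_0$ such that $a d_{n+n_0} u(\xi)$ is an algebraic integer whenever $u$ is integer-valued of degree at most $n$. In particular, if $\alpha$ is a coordinate of $\xi$, then
\begin{equation}\label{eqn_binomial}
a \, d_{n+n_0} \, \frac{\alpha(\alpha - 1) \cdots (\alpha - n + 1)}{n!}
\end{equation}
is an algebraic integer for every $n$.

Suppose that $\alpha \notin \bQ$, and let $F$ be its monic minimal polynomial. Let $\cL$ be the set of primes $l \nmid a$ such that $F$ is $l$-integral and does not split into linear factors modulo $l$. By the Chebotarev density theorem, $\cL$ has natural density $\delta = 1 - 1/k \geq 1/2$, where $k$ is the degree of the splitting field of $F$. If $l \in \cL$, then some embedding $\bQ(\alpha) \to \overline{\bQ}_l$ sends $\alpha$ to an integer whose reduction does not lie in $\bF_l$. Under this embedding, the numerator of the fraction in (\ref{eqn_binomial}) is a unit. Hence $v_l(d_{n+n_0}) \geq v_l(n!) \geq \lfloor n/l \rfloor$, and
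\[ \log d_{n+n_0} \geq \sum_{l \in \cL, \, l \leq n} \lfloor n/l \rfloor \log l = (\delta + o(1)) \, n \log n. \]
This contradicts (3).
\end{proof}

\section{Recognizing Hecke operators}\label{sec_hecke}

Let $E$ be a $G(\bR)$-endomorphism of $\cA_\bC$ which preserves $\cA$. We check below that $M_n$ is a lattice in $\cA_n$, so there is a least positive integer $D_n(E)$ such that $D_n(E) \cdot E M_n \subset M_n$. We will deduce Theorem \ref{thm_main} from the following statement.

\begin{theorem}\label{thm_hecke}
Let $E$ be a $G(\bR)$-endomorphism of $\cA_\bC$ which preserves $\cA$, is bounded for the $L^2$-norm, and commutes with $\cH_p$ for all but finitely many primes $p$. Then the following are equivalent:
\begin{enumerate}
\item $E$ is given by an element of $\cH$.
\item $\log D_n(E) = O(n)$.
\item $\limsup_n \log D_n(E) / (n \log n) < 1/2$.
\end{enumerate}
\end{theorem}

We first need two facts about the integral structure. We use repeatedly that a non-empty open subset of $G(\bQ_p)$ is Zariski dense in $G$.

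\begin{lemma}\label{lem_growth}
Let $p$ be a prime, let $\Omega \subset G(\bQ_p)$ be a non-empty open compact subset, and let $g \in G(\bQ_p)$. Then there is a constant $C$ such that for all $n \geq 0$ and all $u \in P_n \otimes \bQ_p$,
\[ |u(g)|_p \leq C^n \sup_\Omega |u|_p. \]
\end{lemma}

\begin{proof}
By unirationality there is a dominant morphism $\psi : W \to G$ over $\bQ_p$, where $W$ is an open subvariety of an affine space, of dimension $a$ say. Choose $w_0 \in W(\bQ_p)$. The image of $\psi$ contains a dense open subvariety of $G$, so we can find $\omega \in \Omega$ such that $\psi(w_0) \omega^{-1} g \in \psi(W(\overline{\bQ}_p))$. After replacing $\psi$ by $\omega \psi(w_0)^{-1} \psi$, we have $\psi(w_0) \in \Omega$ and $g = \psi(w_1)$ for some $w_1 \in W(\overline{\bQ}_p)$. Choose $k$ such that the ball $w_0 + p^k \bZ_p^a$ is contained in $W$ and is mapped into $\Omega$.

Let $\Delta$ be the least common denominator of the matrix entries of $\psi$. It is a polynomial which has no zero on $W$. If $u \in P_n \otimes \bQ_p$, then $F = \Delta^n \cdot (u \circ \psi)$ is a polynomial of degree at most $C_1 n$, bounded on our ball by $C_2^n \sup_\Omega |u|_p$. Here and below, the constants do not depend on $n$ or $u$. Write
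\[ F(w_0 + p^k t) = \sum_{|\beta| \leq C_1 n} a_\beta \binom{t}{\beta}. \]
Each $a_\beta$ is an integral linear combination of values of $F$ on the ball, so $|a_\beta|_p \leq C_2^n \sup_\Omega |u|_p$. At the point $t = p^{-k}(w_1 - w_0)$ we have $|\binom{t}{\beta}|_p \leq C_3^{|\beta|}$, because $|1/\beta!|_p \leq p^{|\beta|}$. The lemma follows, since $u(g) = \Delta(w_1)^{-n} F(w_1)$.
\end{proof}

\begin{lemma}\label{lem_lattice}
For each $x \in \cB$ there is a positive integer $a_x$ such that $a_x^n \phi_x(1) \in \bZ$ for all $n \geq 0$ and $\phi \in M_n$. Moreover, $M_n$ is a lattice in $\cA_n$.
\end{lemma}

\begin{proof}
Write $x = \prod_p x_p$ as a product of cosets. If $\phi \in M_n$, then $\phi_x(x_p) \subset \bZ_p$ for every $p$. For all but finitely many $p$ we have $1 \in x_p$, and at the remaining primes we apply Lemma \ref{lem_growth}. This proves the first assertion.

We have $\phi_x(\gamma) = \phi_{\gamma^{-1}x}(1)$ for $\gamma \in G(\bQ)$. As $G(\bQ)$ is Zariski dense, a form $\phi$ is determined by the numbers $\phi_x(1)$, $x \in \cB$. Finitely many of these suffice on the finite-dimensional space $\cA_n$, so the first assertion shows that $M_n$ is finitely generated. Finally, the condition $\phi_x(x) \subset \widehat{\bZ}$ depends only on the $G(\bQ)$-orbit of $x$, and $\phi_{x_j}(x_j)$ is a compact subset of $\bA^\infty$. Every element of $\cA_n$ therefore has a non-zero multiple in $M_n$.
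\end{proof}

The map $x \mapsto (1,x)$ is an injection of $\cB$ into $X$, and we abbreviate $\phi(x) = \phi_x(1)$. Since $\cA_\bC$ is dense in $C(X)$, evaluation on a finite subset $Z \subset \cB$ gives a surjection $\cA_\bC \to \bC^Z$, hence also a surjection $\cA \to \bQ^Z$. We say that an endomorphism $E$ of $\cA_\bC$ \emph{has matrix} $c : \cB \times \cB \to \bQ$ if each row $c(x, \cdot)$ has finite support and
\[ (E\phi)(x) = \sum_{y \in \cB} c(x,y) \phi(y) \qquad (\phi \in \cA_\bC, \ x \in \cB). \]
By the surjectivity just noted, $E$ has at most one matrix. By the proof of Lemma \ref{lem_lattice}, the matrix determines $E$. An element $h \in \cH$ has matrix $h(x^{-1}y)$. In particular, $\cH$ acts faithfully on $\cA$.

\begin{proposition}\label{prop_matrix}
Let $E$ be a $G(\bR)$-endomorphism of $\cA_\bC$ which preserves $\cA$, is bounded for the $L^2$-norm, and satisfies condition (3) of Theorem \ref{thm_hecke}. Then $E$ has a matrix $c$, and $c(\gamma x, \gamma y) = c(x,y)$ for all $\gamma \in G(\bQ)$.
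\end{proposition}

\begin{proof}
For $u \in \bC[G]$ and $1 \leq j \leq s$, let $\phi^{j,u} \in \cA_\bC$ be the form defined by
\[ \phi^{j,u}_{x_j}(g) = \sum_{\gamma \in \Gamma_j} u(\gamma g), \qquad \phi^{j,u}_{x_i} = 0 \quad (i \neq j). \]
Fix $x \in \cB$ and set $\mu_j(u) = (E \phi^{j,u})(x)$. Then $\mu_j(\bQ[G]) \subset \bQ$, and for every $\phi \in \cA_\bC$ we have
\begin{equation}\label{eqn_kernel}
(E\phi)(x) = \sum_{j=1}^s |\Gamma_j|^{-1} \mu_j(\phi_{x_j}).
\end{equation}
Fix $j$ and write $\mu = \mu_j$. We will show that $\mu$ is a linear combination of evaluations at points of $G(\bQ)$.

Define $\Theta u = (E\phi^{j,u})_x \in \bC[G]$. Since $E$ commutes with $G(\bR)$, we have $(\Theta u)(g) = \mu(R_g u)$ for $g \in G(\bR)$. Since $E$ is bounded, there is a constant $C_0$ such that
\begin{equation}\label{eqn_bounded}
\| \Theta u \|_2 \leq C_0 \| u \|_2,
\end{equation}
the norms being taken with respect to the Haar probability measure on $G(\bR)$. Any $v \in P_n \otimes \bC$ satisfies $|v(1)| \leq (\dim P_n)^{1/2} \|v\|_2$. Indeed, if $(v_i)$ is an orthonormal basis of $P_n \otimes \bC$, then $\sum_i |v_i|^2$ is translation invariant, hence identically equal to $\dim P_n$. Taking $v = \Theta u$, we obtain
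\begin{equation}\label{eqn_sup}
|\mu(u)| \leq C_0 (n+1)^{m^2/2} \sup_{G(\bR)} |u| \qquad (u \in P_n).
\end{equation}

Choose a positive integer $b$ such that the matrices in $b x_j$ have entries in $\widehat{\bZ}$. Let $r = m^2$, and consider the surjection $\bQ[t] \to \bQ[G]$ which sends the variables to the matrix entries multiplied by $b$. We check that the pullback of $\mu$ to $\bQ[t]$ satisfies the hypotheses of Theorem \ref{thm_moments}. The first follows from (\ref{eqn_sup}), as $G(\bR)$ is compact. If $u$ is the image of an integer-valued polynomial of degree at most $n$, then $u(x_j) \subset \widehat{\bZ}$. Since $\Gamma_j$ stabilizes $x_j$, it follows that $\phi^{j,u} \in M_n$. By Lemma \ref{lem_lattice}, the second hypothesis holds with $d_n = a_x^n D_n(E)$. The third is then our assumption on $E$.

We conclude that $\mu$ vanishes on an ideal of $\bC[G]$ whose zero set is a finite subset $Z \subset G(\bQ)$. Writing $u_\gamma(g) = u(\gamma g)$, we can therefore find right-invariant differential operators $\partial_\gamma$ on $G(\bR)$ such that $\mu(u) = \sum_{\gamma \in Z} (\partial_\gamma u_\gamma)(1)$. It follows that
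\begin{equation}\label{eqn_differential}
\Theta u = \sum_{\gamma \in Z} \partial_\gamma u_\gamma.
\end{equation}

We claim that each $\partial_\gamma$ is a scalar. Polynomial functions are dense in $C^\infty(G(\bR))$, so (\ref{eqn_bounded}) holds for every smooth function $u$ if we define $\Theta u$ by (\ref{eqn_differential}). Let $\Omega$ be an open neighbourhood of $1$ such that the sets $\gamma \Omega$ ($\gamma \in Z$) are pairwise disjoint. If $u$ is supported in $\gamma \Omega$, then $\Theta u = \partial_\gamma u_\gamma$ on $\Omega$. Hence
\[ \| \partial_\gamma v \|_2 \leq C_0 \| v \|_2 \qquad (v \in C_c^\infty(\Omega)). \]
Suppose that $\partial_\gamma$ has order $k \geq 1$. Choose a smooth real function $f$ such that the principal symbol of $\partial_\gamma$ does not vanish on the differential of $f$ at $1$, and choose $\chi \in C_c^\infty(\Omega)$ with $\chi(1) \neq 0$. For $v = \chi e^{i \tau f}$, the left-hand side of the last inequality grows like $\tau^k$ as $\tau \to \infty$, while the right-hand side is constant. This contradiction proves the claim.

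Thus each $\mu_j$ is a linear combination of evaluations at rational points. Since $\phi_{x_j}(\gamma) = \phi(\gamma^{-1} x_j)$, formula (\ref{eqn_kernel}) expresses $(E\phi)(x)$ as a finite sum $\sum_y c(x,y) \phi(y)$. The coefficients are rational because $E$ preserves $\cA$. Finally, $(R_\gamma \phi)(x) = \phi(\gamma^{-1} x)$ for $\gamma \in G(\bQ)$. As $E$ commutes with $R_\gamma$, the uniqueness of the matrix gives $c(\gamma x, \gamma y) = c(x,y)$.
\end{proof}

\begin{lemma}\label{lem_invariance}
Let $c : \cB \times \cB \to \bQ$ be a $G(\bQ)$-invariant matrix whose rows have finite support. Suppose that $c$ commutes with the matrices of the elements of $\cH_p$ for all but finitely many $p$. Then $c(x,y) = h(x^{-1}y)$ for some $h \in \cH$.
\end{lemma}

\begin{proof}
The support of $c$ consists of finitely many $G(\bQ)$-orbits. We can therefore find a finite set $\Sigma$ of primes such that for each $p \notin \Sigma$, the matrix $c$ commutes with $\cH_p$, and $c(x,y) = 0$ unless $x_p = y_p$.

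Let $p \notin \Sigma$ and write $\cB = \cB_p \times \cB^p$, where $\cB_p = G(\bQ_p)/K_p$. Then $c$ is block diagonal, with one block $c_a : \cB^p \times \cB^p \to \bQ$ for each $a \in \cB_p$. If $a, b \in \cB_p$, then commutation with the characteristic function of the double coset $a^{-1}b$ gives $c_a = c_b$. It follows that $c$ is invariant under $G(\bQ_p)$.

The matrix $c$ is thus invariant under the subgroup generated by $G(\bQ)$ and the groups $G(\bQ_p)$, $p \notin \Sigma$. This subgroup is dense in $G(\bA^\infty)$, by weak approximation. For fixed $x$ and $y$, the function $g \mapsto c(gx, gy)$ is locally constant on $G(\bA^\infty)$, so it is constant. Therefore $c(x,y)$ depends only on the double coset $x^{-1}y$. Only finitely many double cosets occur, because the rows have finite support.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_hecke}]
Clearly (2) implies (3). Proposition \ref{prop_matrix} and Lemma \ref{lem_invariance} show that (3) implies (1).

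Suppose that $E$ is given by $h \in \cH$, and let $\phi \in M_n$. Then $(h\phi)_{x_j}$ is a fixed rational linear combination of finitely many polynomials $\phi_y$. To prove (2), it is enough to bound the denominators of the values of each such $\phi_y$ on $x_j$ by the $n$th power of a fixed integer. We have $y_p = x_{j,p}$ for all but finitely many $p$, and at these primes the values are integral. At each remaining prime, write $x_{j,p} = g K_p$ and apply Lemma \ref{lem_growth}, with $\Omega = y_p$, to the polynomials $R_k \phi_y$ ($k \in K_p$).
\end{proof}

\begin{lemma}\label{lem_idempotent}
Every central idempotent of $\cH \otimes \bC$ lies in $\cH_S \otimes \bC$.
\end{lemma}

\begin{proof}
By the Satake isomorphism \cite[Theorem 4.1]{Car79}, $\cH_p \otimes \bC$ is a finitely generated commutative integral domain if $p \notin S$. A central idempotent therefore lies in $Z_0 \otimes_\bC H_0$, where $Z_0$ is a finitely generated subalgebra of the centre of $\cH_S \otimes \bC$ and $H_0$ is a finite tensor product of such domains. As $\Spec H_0$ is a connected complex variety, the connected components of $\Spec Z_0 \times \Spec H_0$ are the inverse images of those of $\Spec Z_0$. The idempotent therefore lies in $Z_0$.
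\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{thm_main}]
A form $\phi \in M_n$ lies in $M_{n,Y} \oplus M_{n, \Pi - Y}$ if and only if $e_Y \phi \in M_n$. Hence $D_n(Y) = D_n(e_Y)$. The operator $e_Y$ preserves $\cA$, has norm at most $1$, and commutes with $G(\bR)$ and $\cH$. If the inequality in the theorem fails, then Theorem \ref{thm_hecke} shows that $e_Y$ is given by an element $z \in \cH$. Since $\cH$ acts faithfully, $z$ is a central idempotent. By Lemma \ref{lem_idempotent}, $Y$ is local.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_main}]
By Theorem \ref{thm_main}, it is enough to show that a prime $p \notin T$ does not divide $D_n(Y)$. The module $M_n \otimes \bZ_{(p)}$ consists of the forms $\phi \in \cA_n$ such that $\phi_x(x_p) \subset \bZ_p$ for every $x \in \cB$. It is therefore preserved by the double coset operators at the primes outside $S \cup \{p\}$. Let $\bT \subset \End(M_n \otimes \bZ_p)$ be the commutative $\bZ_p$-algebra which they generate. It is a finite product of local rings.

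Fix an isomorphism $\bC \cong \overline{\bQ}_p$. Each $\pi$ which contributes to $\cA_n \otimes \bC$ determines a homomorphism $\bT \to \overline{\bZ}_p$, hence a maximal ideal of $\bT$. If $\pi \in Y$ and $\pi' \notin Y$ determined the same maximal ideal, then a conjugate of $\pi$ under $\Gal(\overline{\bQ}_p / \bQ_p)$ would be congruent to $\pi'$ modulo $p$. This is impossible, as $Y$ is Galois-stable and $p \notin T$. It follows that $e_Y$ acts on $\cA_n \otimes \bQ_p$ as a sum of primitive idempotents of $\bT$, and so preserves $M_n \otimes \bZ_p$.
\end{proof}

\begin{remark}\label{rem_sharp}
Let $G \subset \GL_2$ be the group of elements of norm $1$ in $\bQ(i)$, and let $K$ be maximal. We show that $\log D_n(Y) \leq 2 n \log n + O(n)$ for every Galois-stable set $Y$, and in particular for the non-local set consisting of the trivial character.

Here $s = 1$, and an element of $M_n$ is a Laurent polynomial $\sum_{|k| \leq n} a_k z^k$ which takes integral values on $K$. The projector $e_Y$ deletes some of its terms, so it is enough to bound the denominators of the $a_k$. If $l$ is odd, then $K_l$ has a topological generator $z_l$, whose order modulo $l^\nu$ is $(l \pm 1) l^{\nu - 1}$. Lagrange interpolation at the points $1, z_l, \dots, z_l^{2n}$ gives
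\[ - v_l(a_k) \leq \sum_{j=1}^{2n} v_l(z_l^j - 1) \leq \sum_{\nu \geq 1} \Big\lfloor \frac{2n}{(l-1) l^{\nu - 1}} \Big\rfloor. \]
The same argument, with any element of $K_2$ of infinite order, gives $-v_2(a_k) \leq O(n)$. Multiplying by $\log l$ and summing over $l$ gives the stated bound.
\end{remark}

\appendix
\section{The case of varying level}\label{sec_level}

Here we fix the trivial weight and let the level vary at one prime. Suppose that $G$ is adjoint, and let $l$ be a prime such that every $\bQ$-simple factor of $G$ is isotropic over $\bQ_l$. Set $K^l = \prod_{p \neq l} K_p$, $\cB^l = G(\bA^{\infty, l})/K^l$ and $X_l = G(\bQ) \backslash (G(\bQ_l) \times \cB^l)$. Let $Y$ be a set of automorphic representations which contribute to the space $C^\infty(X_l, \bC)$ of locally constant functions, and let $e_Y$ be the corresponding orthogonal projector.

\begin{theorem}
Suppose that there is a positive integer $D$ such that $D e_Y$ preserves $C^\infty(X_l, \bZ)$. Then $e_Y$ is given by a central idempotent of $\cH_{S - \{l\}}$.
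\end{theorem}

In other words, if $Y$ is Galois-stable and is not cut out by such an idempotent, then the exponents of its congruence modules are unbounded as the level at $l$ increases.

\begin{proof}
For $x \in X_l$, consider the functional $\mu_x(\phi) = (e_Y \phi)(x)$. Let $U_1 \supset U_2 \supset \cdots$ be a basis of torsion-free open compact subgroups of $G(\bQ_l)$. Each $U_k$ acts freely on $X_l$, so its orbits have equal volume. In the basis of characteristic functions of these orbits, $e_Y$ acts by a symmetric idempotent matrix with entries in $D^{-1}\bZ$. The sum of the squares of the entries in a row is at most $1$. Hence at most $D^2$ orbits of $U_k$ have non-zero mass for $\mu_x$.

An orbit of $U_k$ of non-zero mass contains an orbit of $U_{k+1}$ of non-zero mass. The number of such orbits is therefore non-decreasing in $k$, and so is eventually constant. From then on they form finitely many nested sequences, each of constant mass and shrinking to a point. Thus $\mu_x$ is a finite linear combination of point masses.

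Identify $\cB^l$ with a subset of $X_l$ by $x \mapsto (1,x)$. It is dense, by weak approximation. Let $x \in \cB^l$. Its stabilizer for the right action of $G(\bQ_l)$ on $X_l$ is the cocompact subgroup $\Gamma_x = \{ \gamma \in G(\bQ) \mid \gamma x = x \}$. This subgroup is Zariski dense. Indeed, the identity component of its Zariski closure is normalized by $G(\bQ)$, so it is a product of $\bQ$-simple factors of $G$. Any other factor would have a compact group of $\bQ_l$-points, by cocompactness, contrary to our choice of $l$.

The group $\Gamma_x$ permutes the finite support of $\mu_x$. If $(g,y)$ represents a point of this support, then some finite index subgroup $\Gamma' \subset \Gamma_x$ fixes it, and so $g \Gamma' g^{-1} \subset G(\bQ)$. Conjugation by $g$ takes a Zariski dense set of rational points to rational points, so it is defined over $\bQ$. As $G$ is adjoint, we have $g \in G(\bQ)$. The support of $\mu_x$ is therefore contained in $\cB^l$.

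We have shown that $e_Y$ is given on $\cB^l$ by a rational matrix whose rows have finite support. This matrix is unique. It is $G(\bQ)$-invariant because $e_Y$ commutes with $G(\bQ_l)$, and it commutes with $\cH_p$ for $p \neq l$. The proof of Lemma \ref{lem_invariance}, with the prime $l$ omitted, shows that it is the matrix of an element $z$ of the Hecke algebra away from $l$. Since $\cB^l$ is dense, $z$ acts as $e_Y$. By the uniqueness of matrices, $z$ is a central idempotent of this algebra. The proof of Lemma \ref{lem_idempotent} now shows that $z \in \cH_{S - \{l\}}$.
\end{proof}

\begin{thebibliography}{Eme06}

\bibitem[BKK]{BKK}
T. Berger, K. Klosin, and K. Kramer, \emph{On higher congruences between automorphic forms}, arXiv:1302.2381.

\bibitem[Bor91]{Bor91}
A. Borel, \emph{Linear algebraic groups}, second ed., Graduate Texts in Mathematics, vol. 126, Springer-Verlag, 1991.

\bibitem[Car79]{Car79}
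P. Cartier, \emph{Representations of $p$-adic groups: a survey}, Proc. Sympos. Pure Math., vol. 33, part 1, Amer. Math. Soc., 1979, pp. 111--155.

\bibitem[DP]{DP}
L. Dieulefait and A. Pacetti, \emph{Connectedness of Hecke algebras and the Rayuela conjecture: a path to functoriality and modularity}, arXiv:1402.6270.

\bibitem[Eme06]{Eme06}
M. Emerton, \emph{On the interpolation of systems of eigenvalues attached to automorphic Hecke eigenforms}, Invent. Math. \textbf{164} (2006), 1--84.

\bibitem[FS]{FS}
J. Fintzen and S. W. Shin, \emph{Congruences of algebraic automorphic forms and supercuspidal representations}, arXiv:2009.08476.

\bibitem[Gro99]{Gro99}
B. H. Gross, \emph{Algebraic modular forms}, Israel J. Math. \textbf{113} (1999), 61--93.

\bibitem[Hal71]{Hal71}
R. R. Hall, \emph{On pseudo-polynomials}, Mathematika \textbf{18} (1971), 71--77.

\bibitem[Kat75]{Kat75}
N. M. Katz, \emph{Higher congruences between modular forms}, Ann. of Math. (2) \textbf{101} (1975), 332--367.

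\bibitem[Maz77]{Maz77}
B. Mazur, \emph{Modular curves and the Eisenstein ideal}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{47} (1977), 33--186.

\bibitem[PR94]{PR}
V. Platonov and A. Rapinchuk, \emph{Algebraic groups and number theory}, Pure and Applied Mathematics, vol. 139, Academic Press, 1994.

\bibitem[PZ84]{PZ84}
A. Perelli and U. Zannier, \emph{On recurrent mod $p$ sequences}, J. Reine Angew. Math. \textbf{348} (1984), 135--146.

\bibitem[Ruz71]{Ruz71}
I. Z. Ruzsa, \emph{On congruence-preserving functions}, Mat. Lapok \textbf{22} (1971), 125--134.

\bibitem[Sor]{Sor}
C. M. Sorensen, \emph{A generalization of level-raising congruences for algebraic modular forms}, arXiv:math/0504332.

\end{thebibliography}

\end{document}
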